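\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage, enumitem, algorithm, algpseudocode}
\usepackage[round]{natbib}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dint}{\,\mathrm{d}}
\allowdisplaybreaks

\title{The exact minimax rate for Cox regression\\ under federated differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constants, the minimax risk of estimating $d$ Cox regression coefficients when server $s$ holds $n_s$ records and has privacy budget $(\epsilon_s,\delta_s)$. In the model of Hung and Yu (2025), the squared $\ell_2$ risk is of order
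\[
1\wedge \frac{d^2}{\sum_{s}\min\{n_s,\ n_s^2\epsilon_s^2/d,\ n_s^2\epsilon_s/d\}}
\]
for every dimension, all sample sizes $n_s\geq1$ and all $\epsilon_s>0$, provided that $\delta_s\leq(\epsilon_s\wedge\epsilon_s^2)(1\wedge n_s/d)$. The previous upper bound lost poly-logarithmic factors and required large servers. Ours has neither restriction and holds under pure differential privacy, so not even a factor $\log(1/\delta_s)$ remains. The lower bound covers fully interactive protocols that reuse records.

The main tool is an exponential mechanism with random phases. It is purely private, its mean is exactly a reweighted linear statistic, and its output can be coupled closely with that of a Gaussian mechanism. Our guarantees are statistical, and we do not bound the running time of this mechanism.
\end{abstract}

\section{Introduction}

Survival studies are often run across several institutions, each of which must protect the records that it holds. Federated differential privacy (FDP) formalises this by requiring everything that a server sends to be differentially private \citep{dwork2006}. The usual model for the effect of covariates on a censored event time is that of \citet{cox1972}, and it is natural to ask how accurately its coefficients can be learned under FDP.

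\citet[Theorem 3]{hungyu2025} answered this up to logarithmic factors when the servers are large. For $\epsilon_s<1$ and $\delta_s\log(1/\delta_s)\lesssim\epsilon_s^2/d$, they proved the lower bound
\begin{equation}\label{eq-hy}
1\wedge\frac{d^2}{\sum_s\min\{n_s,\,n_s^2\epsilon_s^2/d\}}
\end{equation}
over protocols that use fresh records in each round. Their upper bound exceeds \eqref{eq-hy} by $\max_s\log(1/\delta_s)$ and four further logarithms of the sample sizes. It also needs sample size conditions, which for $S$ equal servers read $n_s\gtrsim\max\{d,d^2/S\}$ up to logarithms. They conjectured that these conditions can be relaxed, and left open the lower bound for protocols that reuse records.

We show that \eqref{eq-hy} is the exact rate when $\epsilon_s\leq1$, with no condition on the sample sizes, and we find the rate for larger budgets too.

\subsection{List of contributions}

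\begin{itemize}
\item We remove every logarithmic factor and every sample size condition from the upper bound (Theorem~\ref{thm-main}). The result includes the central model, where there is one server, and the local model, where each server has one record.
\item The rate is attained with $\delta_s=0$, so pure and approximate privacy have the same cost in this problem. The proof rests on a new analysis of an exponential mechanism (Lemma~\ref{lem-mech}). It also gives the same upper bound for logistic regression with any bounded, well-conditioned design (Proposition~\ref{prop-logistic}).
\item We extend the lower bound to fully interactive $(\epsilon_s,\delta_s)$-private protocols, to all $\epsilon_s>0$ and to a wider range of $\delta_s$. For servers with at most $d$ records this range cannot be enlarged in general (Remark~\ref{rem-delta}).
\end{itemize}

\subsection{Related works}

The closest work is \citet{hungyu2025}, whose model and privacy definition we adopt. Private testing is studied for survival data by \citet{hungyu2026} and for regression by \citet{hung2026}. For federated M-estimation under Gaussian differential privacy, \citet{auddy2026} obtain bounds that match up to logarithmic factors.

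Our lower bound follows the van Trees and score attack approach of \citet{cai2023} and \citet{cai2024}. \citet{caili2026} proved a van Trees inequality for fully interactive federated protocols under zero-concentrated differential privacy, and splitting the information in a transcript among the servers is the step that we share with them. When $\delta_s=0$ and $\epsilon_s\leq1$, their inequality applied to our submodel already gives our lower bound. What we add is the treatment of $\delta_s>0$, which zero-concentrated privacy does not cover, and of large $\epsilon_s$. The dependence on $\epsilon\wedge\epsilon^2$ was known for local mean estimation \citep{duchirogers2019}.

Pure privacy can cost an extra factor of $d$ in squared error, for instance in strongly convex risk minimisation \citep{bassily2014}, and a factor $\log(1/\delta)$ can be unavoidable under approximate privacy \citep{steinke2016}. For linear regression with Gaussian covariates and a single server, optimal or nearly optimal purely private estimators have been derived from robust ones \citep{asi2023,anderson2025}. Here the covariate law is unknown and may be far from Gaussian, and the bias of each message must be small enough for averaging over arbitrarily many servers.

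Several of our ingredients are borrowed. The exponential mechanism is due to \citet{mcsherry2007}, and \citet{hopkins2022} iterate it to select descent directions. The identity for the mean in Lemma~\ref{lem-mech} is in the spirit of the translation symmetry of random field models \citep{schulz1988}. Comparing records in pairs is a form of nested case-control sampling \citep{goldstein1992}, and our residuals come from the exponential loss \citep{friedman2000}. For single-record servers we use the sampler of \citet{duchi2018} in a two-stage scheme like the one that \citet{butucea2023} use for quadratic functionals.

\section{Privacy framework}

Two datasets are neighbours if they differ in one record. A mechanism $Q$ is $(\epsilon,\delta)$-differentially private (DP) if $Q(A\mid D)\leq e^\epsilon Q(A\mid D')+\delta$ for all events $A$ and neighbours $D,D'$. Privacy is pure when $\delta=0$. Server $s\in[S]$ holds a dataset $D_s$ of $n_s$ records. We use the smaller of the following two classes for upper bounds and the larger for lower bounds.

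\begin{definition}[FDP]\label{def-fdp}
Each $D_s$ is split in advance into $K$ batches, some of which may be empty. In round $k$, server $s$ publishes a message computed from its $k$th batch, fresh randomness and the messages of earlier rounds. The protocol is in $\mathcal{Q}_{\mathrm{FDP}}$ if, for every value of the earlier messages, this message is $(\epsilon_s,\delta_s)$-DP in the batch.
\end{definition}

\begin{definition}[Fully interactive FDP]\label{def-int}
The transcript is a finite sequence $R=(R_0,R_1,\ldots)$, where $R_0$ is a public seed. For $l\geq1$, the message $R_l$ is a function of $(R_0,\ldots,R_{l-1})$ and of the whole dataset and the private seed of a designated server $s(l)$. The seeds are independent of each other and of the data. The protocol is in $\mathcal{Q}_{\mathrm{int}}$ if, for each $s$ and every value of the other servers' data, $R$ is $(\epsilon_s,\delta_s)$-DP in $D_s$.
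\end{definition}

Adaptive participation is covered by allowing blank messages, and all spaces are standard Borel. In Definition~\ref{def-fdp} a record enters only one message, so $\mathcal{Q}_{\mathrm{FDP}}\subset\mathcal{Q}_{\mathrm{int}}$. Estimators are functions of the transcript.

\medskip
\noindent\textbf{Notation.} We write $\|\cdot\|$ for the Euclidean and operator norms, $\|X\|_{L^p}=(\E\|X\|^p)^{1/p}$, $v^{\otimes2}=vv^\top$ and $x_+=\max\{x,0\}$. The projection onto the centred ball of radius $b$ is $\Pi_b$, and $[x]_b$ is its one-dimensional version. Constants, including those implicit in $\lesssim$ and $\asymp$, never depend on $d$, $S$, $n_s$, $\epsilon_s$ or $\delta_s$. Define
\begin{equation}\label{eq-N}
\bar\epsilon_s:=\min\{\epsilon_s,\epsilon_s^2,d/n_s\},\qquad N_s:=\frac{n_s^2\bar\epsilon_s}{d},\qquad N:=\sum_{s=1}^SN_s .
\end{equation}
Give each record of server $s$ the \emph{mass} $N_s/n_s\leq1$. If $f_1+\cdots+f_K\leq1/2$ and $K\leq N/2$, then greedy filling partitions the records into groups of masses at least $f_1N,\ldots,f_KN$. This partition does not depend on the data.

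\section{Cox regression coefficients}

\subsection{The model}

An individual has an event time $\widetilde T$, a censoring time $T^{\mathrm c}$ and a covariate path $Z:[0,1]\to\R^d$. Their record is $(T,\Delta,\{Z(t):t\leq T\})$, where $T=\min\{\widetilde T,T^{\mathrm c},1\}$ and $\Delta=\one\{\widetilde T\leq T^{\mathrm c}\wedge1\}$. Let $Y(t)=\one\{T\geq t\}$ and
\[
s^{(0)}(t,\beta)=\E\big[Y(t)e^{\beta^\top Z(t)}\big],\qquad s^{(1)}(t,\beta)=\E\big[Y(t)e^{\beta^\top Z(t)}Z(t)\big].
\]
The following is Assumption 3 of \citet{hungyu2025}.

\begin{assumption}\label{ass}
All records are independent and identically distributed (i.i.d.), and the following hold for fixed positive constants $C_Z,L_Z,C_\beta,C_\lambda,\rho_-,\rho_+$ and $C_p<1$.
\begin{enumerate}[label=\textbf{\alph*}]
\item Given $Z$, the times $\widetilde T$ and $T^{\mathrm c}$ are independent and $\widetilde T$ has hazard $\lambda_0(t)e^{\beta_0^\top Z(t)}$.
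\item The path $Z$ is $L_Z$-Lipschitz, $\sup_t\|Z(t)\|\leq C_Z$ and $\|\beta_0\|\leq C_\beta$.
\item We have $\lambda_0\leq C_\lambda$ and $\PP(T=1)\geq C_p$.
\item With $\bar z(t)=s^{(1)}(t,\beta_0)/s^{(0)}(t,\beta_0)$, all eigenvalues of
\[
\mathcal I:=\int_0^1\E\big[Y(t)e^{\beta_0^\top Z(t)}\{Z(t)-\bar z(t)\}^{\otimes2}\big]\lambda_0(t)\dint t
\]
lie in $[\rho_-/d,\rho_+/d]$.
\end{enumerate}
\end{assumption}

Let $\mathcal P$ be the class of such distributions. Privacy is required over all records whose paths satisfy the bounds in \textbf{b}, and any other record can be replaced by a fixed one. For some values of the constants $\mathcal P$ is empty, so a lower bound needs them to be compatible. We use the condition
\begin{equation}\label{eq-nondeg}
\rho_-<\min\{\rho_+,\,C_Z^2(1-e^{-\lambda_*})\},\qquad\text{where }\lambda_*:=\tfrac12\min\{C_\lambda,\log(1/C_p)\}.
\end{equation}

\subsection{The minimax rate}

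\begin{theorem}\label{thm-main}
Let $d,S,n_1,\ldots,n_S\geq1$ and $\epsilon_1,\ldots,\epsilon_S>0$ be arbitrary, and let $N$ be as in \eqref{eq-N}. There are $c,C>0$, depending only on the constants in Assumption~\ref{ass}, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item There is a protocol in $\mathcal{Q}_{\mathrm{FDP}}$, with $\delta_1=\cdots=\delta_S=0$ and at most $C\log(2+N)$ rounds, whose output satisfies
\[
\sup_{P\in\mathcal P}\E\|\widehat\beta-\beta_0\|^2\leq C\left(1\wedge\frac{d^2}{N}\right).
\]
\item If \eqref{eq-nondeg} holds and
\begin{equation}\label{eq-delta}
0\leq\delta_s\leq(\epsilon_s\wedge\epsilon_s^2)(1\wedge n_s/d),\qquad s\in[S],
\end{equation}
then every estimator based on a protocol in $\mathcal{Q}_{\mathrm{int}}$ satisfies
\[
\sup_{P\in\mathcal P}\E\|\widehat\beta-\beta_0\|^2\geq c\left(1\wedge\frac{d^2}{N}\right).
\]
\end{enumerate}
Hence, under \eqref{eq-nondeg} and \eqref{eq-delta}, the minimax risks over $\mathcal{Q}_{\mathrm{FDP}}$ and $\mathcal{Q}_{\mathrm{int}}$ are both of order $1\wedge d^2/N$.
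\end{theorem}

Part (i) is proved in Appendix~\ref{app-upper} and part (ii) in Appendix~\ref{app-lower}. With one server of size $n$, and with $S$ servers of size one and equal budgets, the rate is respectively
\[
1\wedge\left\{\frac{d^2}{n}+\frac{d^3}{n^2(\epsilon\wedge\epsilon^2)}\right\}\qquad\text{and}\qquad1\wedge\frac{d^3}{S\min\{\epsilon,\epsilon^2,d\}}.
\]
The theorem also shows that reusing records across rounds improves the risk by at most a constant factor.

\begin{remark}\label{rem-delta}
Multiplying the right-hand side of \eqref{eq-delta} by a constant changes only $c$, so the range of $\delta_s$ in \citet{hungyu2025} is included. Now take $S$ equal servers with $n\leq d$. Publishing each record independently with probability $\delta$ is $(0,\delta)$-DP. Applying part (i), with one server and $\epsilon=1$, to the published records gives risk $O(d^2/(Sn\delta))$. For large $S$ this is of smaller order than $d^2/N$ once $\delta\gg n(\epsilon\wedge\epsilon^2)/d$. So \eqref{eq-delta} has the right order for such servers.
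\end{remark}

\subsection{An exponential mechanism with random phases}

The Gaussian mechanism for $\sum_i\xi_iU_i$ tilts a standard Gaussian vector $r$ by a multiple of $\sum_i\xi_iU_i^\top r$. It is not purely private because $U_i^\top r$ is unbounded. Clipping $U_i^\top r$ gives pure privacy, but the normalising constant then creates a bias that is hard to control. We instead use a periodic function with a uniformly random phase. A record that carries no signal then contributes exactly zero to the mean of the output.

Fix $\tau\geq5$ and put $a=5/(2\tau)$. Let $\phi(0)=0$, and let $\phi'$ be the $2\tau$-periodic function that equals $(\min\{1,(3-|x|)_+\}-a)/(1-a)$ on $[-\tau,\tau]$. Then $\phi'$ has mean zero, so $\phi$ is periodic, and
\begin{equation}\label{eq-phi}
|\phi|\leq3,\qquad-5/\tau\leq\phi'\leq1,\qquad\phi'=1\text{ on }[-2,2],\qquad\phi'\text{ is $2$-Lipschitz}.
\end{equation}

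\begin{algorithm}[ht]
\caption{Random-phase mechanism}\label{alg-phase}
\textbf{Input}: Records $\{(U_i,\xi_i)\}_{i=1}^n$ with $\|U_i\|\leq1$ and $|\xi_i|\leq1$; parameters $\theta\in(0,1]$, $M\geq1$, $\tau\geq5$.
\begin{algorithmic}[1]
\State Independently for each $i$, draw $\omega_i\sim\mathrm{Unif}[-\tau,\tau]$, and then $\sigma_i\in\{-1,1\}$ with mean $\xi_i\one\{|\omega_i|\leq1\}$.
\State Set $G(r):=\theta\sum_{i=1}^n\sigma_i\,\phi(\omega_i+U_i^\top r/M)$.
\State \textbf{Output}: $r\in\R^d$ drawn from the density proportional to $\exp\{-\|r\|^2/2+G(r)\}$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem-mech}
Algorithm~\ref{alg-phase} is $(12\theta,0)$-DP. Suppose that the records are i.i.d.\ copies of $(U,\xi)$, with $\E U^{\otimes2}\preceq(c_+/d)I_d$, and that $n\theta^2\leq d$. For $t>0$ put
\begin{gather*}
m(z):=\E[\xi\mid U=z],\qquad\bar m:=d\,\E[m(U)U],\qquad\kappa:=\frac{n\theta}{d\tau M},\\
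\mathcal E:=\E(|m(U)|-t)_+^2+\E(|\bar m^\top U|-t)_+^2 .
\end{gather*}
Then there is a function $\alpha$ with values in $[-5/\tau,1]$ such that
\begin{equation}\label{eq-mean}
\E r=\kappa d\,\E[\alpha(U)m(U)U].
\end{equation}
Moreover, there are $q_0,M_0,C_1>0$, depending only on $c_+$, such that the following hold whenever $M\geq M_0$ and $\kappa t\leq q_0M$.
\begin{enumerate}[label=(\alph*)]
\item We have $\E[1-\alpha(U)]\leq C_1(M^{-5}+\kappa^2\mathcal E/M^2)$.
\item The output can be coupled with $\tilde r=\gamma+(\theta/M)\sum_ic_iU_i$ so that
\[
W:=\E\|r-\tilde r\|^2\leq C_1d\,(M^{-3}+\kappa^2\mathcal E).
\]
Here $c_i\in[-1,1]$ is a fixed function of $(U_i,\omega_i,\sigma_i)$, and $\gamma\sim\mathcal N(0,I_d)$ is independent of the records, phases and signs. If $\kappa\leq1$, then also $W\leq C_1(1+t)\,n\theta\,(M^{-3}+\mathcal E)$.
\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app-mech}. The lemma says that $r/\kappa$ behaves like $\bar m$ plus noise of size $1/\kappa$ in each direction, as long as $m(U)$ and $\bar m^\top U$ rarely exceed $M/\kappa$. By \eqref{eq-mean} the bias vanishes with the signal, which allows averaging over any number of servers.

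\subsection{Private gradient descent on pairs of records}

From now on we rescale so that $C_Z=1$, and write $B$ for the resulting bound on $\|\beta_0\|$. Take two records, marking the second with primes. Set $y=1$ if $\Delta=1$ and $T<T'$, and $y=-1$ if $\Delta'=1$ and $T'<T$. In both cases set $U=\{Z(T\wedge T')-Z'(T\wedge T')\}/2$. Otherwise set $U=0$ and let $y$ be a fair sign.

\begin{lemma}\label{lem-pair}
Under Assumption~\ref{ass}, there are constants $c_\pm>0$ such that
\begin{equation}\label{eq-logistic}
\|U\|\leq1,\qquad\frac{c_-}{d}I_d\preceq\E U^{\otimes2}\preceq\frac{c_+}{d}I_d,\qquad\PP(y=\pm1\mid U)=\frac{e^{\pm\beta_0^\top U}}{2\cosh(\beta_0^\top U)}.
\end{equation}
\end{lemma}

Splitting a server into disjoint pairs therefore gives an exact logistic regression, free of the baseline hazard and of risk sets. Algorithm~\ref{alg-gd} solves this problem. Most of the mass is spent in the last few rounds, so that the number of rounds does not enter the risk.

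\begin{algorithm}[ht]
\caption{Purely private federated logistic regression}\label{alg-gd}
\textbf{Input}: $n_s$ records $(U_i,y_i)$ at server $s\in[S]$; budgets $\epsilon_s$; bound $B$; constants $\tau,q,\eta,\varrho,t_0,M_*$.
\begin{algorithmic}[1]
\State Set $\nu:=\sqrt{N/d}$, $t_k:=t_0\varrho^k$, $M_k:=\sqrt{\nu t_k/q}$ and $K:=\max\{k:M_k\geq M_*\}$.
\State Set $J_s:=\lceil\bar\epsilon_s\rceil$, $\theta_s:=\sqrt{\bar\epsilon_s/J_s}\,/24$ and $\beta^{(0)}:=0$.
\State Partition the records into groups $0,\ldots,K-1$, with group $k$ of mass at least $N/\{4(K-k)^2\}$. Let $n_{s,k}$ be the number of records of server $s$ in group $k$.
\For{$k=0,\ldots,K-1$}
\For{each $s$ with $n_{s,k}\geq1$}
\State For its records in group $k$, set $\xi_i:=y_i\exp\{-y_i[U_i^\top\beta^{(k)}]_{3B}-3B\}$.
\State Publish the outputs $r_{s,k,l}$, $l\in[J_s]$, of $J_s$ runs of Algorithm~\ref{alg-phase} with $(\theta_s,M_k,\tau)$.
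\EndFor
\State Set $\kappa_{s,k}:=n_{s,k}\theta_s/(d\tau M_k)$ and $\kappa_k^2:=\sum_sJ_s\kappa_{s,k}^2$.
\State Set $V_k:=\kappa_k^{-2}\sum_{s,l}\kappa_{s,k}r_{s,k,l}$ and $\beta^{(k+1)}:=\beta^{(k)}+\eta V_k$.
\EndFor
\State \textbf{Output}: $\beta^{(K)}$.
\end{algorithmic}
\end{algorithm}

\begin{proposition}\label{prop-logistic}
Algorithm~\ref{alg-gd} is in $\mathcal{Q}_{\mathrm{FDP}}$ with $\delta_s=0$ for all $s$. Suppose that the records are i.i.d.\ and satisfy \eqref{eq-logistic} with $\|\beta_0\|\leq B$. There are tuning constants and $C_0,C>0$, all depending only on $(B,c_-,c_+)$, such that $\E\|\beta^{(K)}-\beta_0\|^2\leq Cd^2/N$ whenever $N\geq C_0d^2$.
\end{proposition}

The proof is in Appendix~\ref{app-gd}. The difficulty is that the mechanism responds linearly only when $|U^\top(\beta_0-\beta^{(k)})|$ is small for most $U$, and a bound on $\|\beta_0-\beta^{(k)}\|$ of the optimal order does not ensure this. We split the error into a part that is small in every fixed direction and a remainder whose norm stays below the final target. The iterates are deliberately not projected, since projection could destroy the directional control.

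\subsection{Servers with a single record}

A server with one record cannot form a pair. For these servers we use the estimating function
\begin{equation}\label{eq-Psi}
\Psi(\beta):=\int_0^1\big\{s^{(0)}(t,\beta)s^{(1)}(t,\beta_0)-s^{(1)}(t,\beta)s^{(0)}(t,\beta_0)\big\}\lambda_0(t)\dint t .
\end{equation}
One group of servers privately estimates $s^{(0)}(\cdot,\beta)$ and $s^{(1)}(\cdot,\beta)$. A second group evaluates these estimates at its own failure times.

\begin{proposition}\label{prop-single}
Suppose that Assumption~\ref{ass} holds and $n_s=1$ for all $s$. There are constants $C_0,C>0$ such that, if $N\geq C_0d^2$, some protocol in $\mathcal{Q}_{\mathrm{FDP}}$ with $\delta_s=0$ and $O(\log N)$ rounds has $\E\|\widehat\beta-\beta_0\|^2\leq Cd^2/N$.
\end{proposition}

The protocol is described and analysed in Appendix~\ref{app-upper}. This is the only place where the Lipschitz condition on $Z$ is used.

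\section{Conclusions}

We have found the minimax rate for Cox regression coefficients under FDP up to constants, for all sample sizes and all $\epsilon_s$, and shown that pure privacy suffices to attain it.

Several questions remain. Algorithm~\ref{alg-phase} samples from a density that need not be log-concave, and we do not know whether the exact rate can be reached in polynomial time. The constants in our proofs are large, and we make no claim about performance at moderate sample sizes. We have not determined the rate for $\delta_s$ outside \eqref{eq-delta}, or for non-interactive protocols. Finally, our results do not close the gaps for cumulative hazards in \citet{hungyu2025}.

\appendix
\section*{Appendices}

Appendix~\ref{app-mech} analyses the mechanism and Appendix~\ref{app-gd} the gradient descent. Appendix~\ref{app-upper} completes the upper bound, and Appendix~\ref{app-lower} proves the lower bound. We often use the following consequence of the Cauchy--Schwarz inequality: if $\E U^{\otimes2}\preceq(c_+/d)I_d$, then for any real function $h$,
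\begin{equation}\label{eq-bessel}
\|d\,\E[h(U)U]\|^2\leq c_+d\,\E h(U)^2 .
\end{equation}

\section{Proof of Lemma~\ref{lem-mech}}\label{app-mech}

In this section $C$ depends only on $c_+$. Let $D_i=(U_i,\omega_i,\sigma_i)$ and $D=(D_i)_{i\leq n}$, and let $\pi_D$ be the law of $r$ given $D$. This law is also defined for $\sigma_i\in[-1,1]$.

\medskip
\noindent\textbf{Privacy guarantees.} If $D'$ differs from $D$ in one entry, then the two functions $G$ differ by at most $6\theta$ everywhere. Hence
\begin{equation}\label{eq-ratio}
\pi_D\leq e^{12\theta}\pi_{D'}.
\end{equation}
Averaging over the phases and signs proves the privacy claim.

\medskip
\noindent\textbf{The mean.} Given $U_1$, the pair $(\omega_1,\sigma_1)$ has density $1+m(U_1)\sigma_1\one\{|\omega_1|\leq1\}$ with respect to the uniform law on $[-\tau,\tau]\times\{-1,1\}$. Write $\E_0$ for the expectation when $(\omega_1,\sigma_1)$ is instead drawn from that uniform law, and $\E_1$ when it is uniform on $[-1,1]\times\{-1,1\}$. In both cases it is independent of $U_1$ and of the other entries of $D$. For integrable $h$,
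\begin{equation}\label{eq-split}
\E h=\E_0h+\tau^{-1}\E_1[m(U_1)\sigma_1h].
\end{equation}
Let $F(D)=\log\int\exp\{-\|r\|^2/2+G(r)\}\dint r$. Integration by parts in $r$ gives
\[
\E[r\mid D]=\E[\nabla G(r)\mid D]=\frac1M\sum_{i=1}^nU_i\,\partial_{\omega_i}F,\qquad\partial_{\omega_i}F=\theta\sigma_i\,\E[\phi'(\omega_i+U_i^\top r/M)\mid D].
\]
Since $F$ is periodic in $\omega_1$, we have $\E_0[U_1\partial_{\omega_1}F]=0$. Exchangeability and \eqref{eq-split} now give \eqref{eq-mean}, with
\begin{equation}\label{eq-alpha}
\alpha(z):=\E_1[\phi'(\omega_1+U_1^\top r/M)\mid U_1=z]\in[-5/\tau,1].
\end{equation}
We prove (a) and (b) in four steps, taking $q_0\leq1/4$.

\medskip
\noindent\textbf{Step 1: the coupling.} Put $r_0=\kappa\bar m$, $\psi_i=\omega_i+U_i^\top r_0/M$ and $c_i=\sigma_i\phi'(\psi_i)$, so that $\nabla G(r_0)=(\theta/M)\sum_ic_iU_i$. Let $\tilde\pi_D=\mathcal N(\nabla G(r_0),I_d)$. The density of $\pi_D$ with respect to $\tilde\pi_D$ is proportional to $e^{\Phi}$, where
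\[
\Phi(r)=\theta\sum_{i=1}^n\sigma_ih_i\big(U_i^\top(r-r_0)/M\big),\qquad h_i(x)=\phi(\psi_i+x)-\phi(\psi_i)-x\phi'(\psi_i).
\]
By \eqref{eq-phi}, $|h_i(x)|\leq\min\{x^2,2|x|\}$ and $|h_i'(x)|\leq2|x|$.

The inequality of \citet{talagrand1996} states that the squared $2$-Wasserstein distance from any law to a Gaussian law with identity covariance is at most twice their Kullback--Leibler divergence. By Jensen's inequality, the divergence of $\pi_D$ from $\tilde\pi_D$ is at most $\int\Phi\dint\pi_D-\int\Phi\dint\tilde\pi_D$. Given $D$, couple $r\sim\pi_D$ and $\tilde r\sim\tilde\pi_D$ optimally. Then $\tilde r$ has the form stated in (b), $W$ is finite because $G$ is bounded, and
\begin{equation}\label{eq-W}
W\leq2n\theta\,\E[\sigma_1h_1(x)-\sigma_1h_1(\tilde x)],\qquad x:=\frac{U_1^\top(r-r_0)}{M},\quad\tilde x:=\frac{U_1^\top(\tilde r-r_0)}{M}.
\end{equation}

Let $\mathcal B=\{z:|z^\top r_0|>M/2\}$. Since $\kappa t\leq M/4$, Markov's inequality gives
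\begin{equation}\label{eq-bad}
\PP(U\in\mathcal B)\leq16\kappa^2\mathcal E/M^2,\qquad\E[m(U)^2\one\{U\in\mathcal B\}]\leq2t^2\PP(U\in\mathcal B)+2\mathcal E\leq4\mathcal E .
\end{equation}
By \eqref{eq-split}, the vector $b:=\E\tilde r-r_0$ equals $\kappa d\,\E_1[m(U_1)\{\phi'(\psi_1)-1\}U_1]$. Under $\E_1$ we have $\phi'(\psi_1)=1$ unless $U_1\in\mathcal B$. Thus \eqref{eq-bessel} and \eqref{eq-bad} give $\|b\|^2\leq Cd\kappa^2\mathcal E$.

\medskip
\noindent\textbf{Step 2: tails of $x$ and $\tilde x$.} Put
\[
\Upsilon:=M^{-5}+\frac{\kappa^2\mathcal E}{M^2}+\frac{W}{dM^2}.
\]
Let $\E_*$ be the expectation when $(\omega_1,\sigma_1)$ is drawn from an arbitrary law on $[-\tau,\tau]\times[-1,1]$, independently of $U_1$ and the other entries. We claim that, for $\hat x\in\{x,\tilde x\}$,
\begin{equation}\label{eq-tails}
\E_*[\hat x^2\one\{|\hat x|>1/2\}]\leq C\Upsilon,\quad\E_*[\hat x^2(|\hat x|\wedge1)]\leq C(M^{-3}+\Upsilon),\quad\E_*\hat x^2\leq C(M^{-2}+\Upsilon).
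\end{equation}
All three bounds hold for any variable $x'+x''$ with $\E|x'|^5\leq CM^{-5}$ and $\E|x''|^2\leq C\Upsilon$. To see this, distinguish the cases $|x'|\leq|x''|$ and $|x'|>|x''|$.

Let $\chi=\tilde r-\E\tilde r$. For $\|z\|\leq1$, the variable $z^\top\chi$ is a Gaussian of variance at most one plus a sum of independent centred terms. These terms are bounded by $2$ and have total variance at most $c_+n\theta^2/(dM^2)\leq c_+$. Bernstein's inequality gives $\E|z^\top\chi|^5\leq C$. So, for $U$ independent of $(r,\tilde r)$, the variable
\[
\frac{U^\top(r-r_0)}{M}=\frac{U^\top\chi}{M}+\frac{U^\top(b+r-\tilde r)}{M}
\]
has the required form. Apply \eqref{eq-ratio}, replacing $D_1$ by an independent copy with the original law. It shows that the law of $x$ under $\E_*$ is at most $e^{12}$ times the law of this variable, which proves \eqref{eq-tails} for $x$.

The same replacement moves $\nabla G(r_0)$ by at most $2\theta/M$. Hence $\tilde x$ under $\E_*$ can be coupled to within $2/M^2$ of $U^\top\chi/M+U^\top b/M$, and it has the required form too.

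\medskip
\noindent\textbf{Step 3: the terms in \eqref{eq-W}.} By \eqref{eq-split},
\[
\E[\sigma_1h_1(\hat x)]=\E_0[\sigma_1h_1(\hat x)]+\tau^{-1}\E_1[m(U_1)h_1(\hat x)].
\]
Consider the second term. If $|\omega_1|\leq1$, $U_1\notin\mathcal B$ and $|\hat x|\leq1/2$, then $\psi_1$ and $\psi_1+\hat x$ lie in $[-2,2]$, and so $h_1(\hat x)=0$. Under $\E_1$ we therefore have
\[
|h_1(\hat x)|\leq\Gamma:=2|\hat x|\one\{|\hat x|>1/2\}+\one\{U_1\in\mathcal B\}.
\]
Here $\Gamma\leq\Gamma^2$, and $\E_1\Gamma^2\leq C\Upsilon$ by \eqref{eq-bad} and \eqref{eq-tails}. Writing $|m|\leq t+(|m|-t)_+$ gives
\[
|\E_1[m(U_1)h_1(\hat x)]|\leq C\big(t\Upsilon+\sqrt{\mathcal E\Upsilon}\big).
\]

The first term is half the expected change in $h_1(\hat x)$ when $\sigma_1$ goes from $-1$ to $1$. For $\hat x=x$, differentiation gives
\[
\partial_{\sigma_1}\E[h_1(x)\mid D]=\theta\,\mathrm{Cov}\big(h_1(x),\,\phi(\psi_1+x)-\phi(\psi_1)\mid D\big).
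\]
The two arguments are bounded in absolute value by $x^2$ and $6(|x|\wedge1)$, both of which increase with $|x|$. By Chebyshev's association inequality, the covariance is at most $12\,\E[x^2(|x|\wedge1)\mid D]$ in absolute value. Integrating over $\sigma_1$ and using \eqref{eq-tails} yields $|\E_0[\sigma_1h_1(x)]|\leq C\theta(M^{-3}+\Upsilon)$.

For $\hat x=\tilde x$, the change of sign shifts $\tilde x$ by at most $2\theta/M^2$. The bound on $h_1'$ and \eqref{eq-tails} give
\[
|\E_0[\sigma_1h_1(\tilde x)]|\leq C\theta M^{-2}(M^{-1}+\sqrt\Upsilon)\leq C\theta(M^{-3}+\Upsilon).
\]
Since $n\theta/\tau=dM\kappa$, we have shown that
\begin{equation}\label{eq-W2}
W\leq Cn\theta^2(M^{-3}+\Upsilon)+CdM\kappa\big(t\Upsilon+\sqrt{\mathcal E\Upsilon}\big).
\end{equation}

\medskip
\noindent\textbf{Step 4: closing the inequality.} We have $n\theta^2\leq d$, $\kappa t\leq q_0M$ and $M\kappa\sqrt{\mathcal E\Upsilon}\leq q_0M^2\Upsilon+\kappa^2\mathcal E/q_0$. So \eqref{eq-W2} implies
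\[
W\leq Cd(M^{-3}+\kappa^2\mathcal E/q_0)+C(q_0+M^{-2})(dM^{-3}+d\kappa^2\mathcal E+W).
\]
Choosing $q_0$ and $M_0$ with $C(q_0+M_0^{-2})\leq1/2$ proves the first bound in (b). It follows that $\Upsilon\leq C(M^{-5}+\kappa^2\mathcal E/M^2)$.

If $\kappa\leq1$, then $\Upsilon\leq C(M^{-3}+\mathcal E)$. The second bound in (b) follows from \eqref{eq-W2}, because $n\theta^2$ and $dM\kappa$ are at most $n\theta$. Finally, the argument of $\phi'$ in \eqref{eq-alpha} is $\psi_1+x$. Hence $\E[1-\alpha(U)]\leq2\E_1\Gamma^2\leq C\Upsilon$, with $\hat x=x$, which proves (a). \qed

\section{Proof of Proposition~\ref{prop-logistic}}\label{app-gd}

\noindent\textbf{Privacy guarantees.} Each record enters one message, which consists of $J_s$ runs of Algorithm~\ref{alg-phase}. By composition its privacy parameter is $12J_s\theta_s=\sqrt{\bar\epsilon_sJ_s}/2$. This is at most $\sqrt{\bar\epsilon_s}\leq\epsilon_s$ if $\bar\epsilon_s\leq1$, and at most $\bar\epsilon_s\leq\epsilon_s$ otherwise.

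\medskip
\noindent\textbf{Estimation error.} Put
\[
L=(1+c_+)e^B,\qquad\mu=c_-e^{-4B},\qquad t_0=2LB,\qquad\varrho=1-\eta\mu/2 .
\]
Below, $C$ depends only on $(B,c_-,c_+)$, whereas $C'$ may also depend on the tuning constants. The values $\tau\geq5$, $q\leq q_0$ and $\eta\leq1/L$ are fixed in Step 5. After that we fix $M_*$ as in Step 1, and then $C_0\geq1$. We write $\E_U$ for the expectation over a fresh copy of $U$.

\medskip
\noindent\textbf{Step 1: the schedule.} Write $j=K-k$. By the definition of $K$,
\begin{equation}\label{eq-sched}
M_k\geq M_*\varrho^{-j/2},\qquad t_k=t_K\varrho^{-j},\qquad t_K\leq qM_*^2/(\varrho\nu).
\end{equation}
For large $C_0$ we have $1\leq K\leq C'\log N\leq N/2$, so the partition in Algorithm~\ref{alg-gd} exists. Group $k$ has mass $\sum_s(n_{s,k}/n_s)N_s\geq N/(4j^2)$. By the Cauchy--Schwarz inequality,
\[
(24\tau M_k)^2d\,\kappa_k^2=\sum_s(n_{s,k}/n_s)^2N_s\in[N/(16j^4),\,N].
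\]
As $\nu=qM_k^2/t_k$, this gives $\kappa_kt_k\leq qM_k$ and $\kappa_k^{-1}\leq96\tau j^2t_k/(qM_k)$. Choose $M_*\geq M_0\vee1$ so large that $t_0\leq M_*^{5/6}$ and $96\tau j^2/q\leq(M_*\varrho^{-j/2})^{1/6}$ for all $j\geq1$. Then, for $k<K$,
\begin{equation}\label{eq-kappa}
\kappa_{s,k}t_k\leq\kappa_kt_k\leq qM_k,\qquad\kappa_k^{-1}\leq a_k:=t_kM_k^{-5/6}\leq1,\qquad J_sn_{s,k}\theta_s^2\leq d .
\end{equation}
In particular, Lemma~\ref{lem-mech} applies to every run in round $k$, conditionally on the past and with $t=t_k$.

\medskip
\noindent\textbf{Step 2: a reference sequence.} Let $u_k=\beta_0-\beta^{(k)}$. By \eqref{eq-logistic}, the regression function in round $k$ is $m_k(z)=f_z(u_k^\top z)$, where
\[
f_z(x)=\frac{e^{-3B}}{\cosh(\beta_0^\top z)}\sinh\big(\beta_0^\top z-[\beta_0^\top z-x]_{3B}\big).
\]
Define also
\[
\tilde f_z(x)=\frac{e^{-3B}}{\cosh(\beta_0^\top z)}\int_0^x\cosh([v]_{2B})\dint v,\qquad\mathcal A(v)=d\,\E_U[\tilde f_U(v^\top U)U],\qquad H=\nabla\mathcal A(0).
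\]
The functions $f_z$ and $\tilde f_z$ are non-decreasing and $e^B$-Lipschitz. They vanish at zero and agree on $[-2B,2B]$, and $|\tilde f_z(x)-\tilde f_z'(0)x|\leq C|x|^3$. The matrix $\nabla\mathcal A(v)$ is symmetric with eigenvalues in $[\mu,L]$. Thus $v\mapsto v-\eta\mathcal A(v)$ and $I_d-\eta H$ have Lipschitz constant at most $1-\eta\mu\leq\varrho^2$.

Couple each $r_{s,k,l}$ with $\tilde r_{s,k,l}$ as in Lemma~\ref{lem-mech}, independently across runs given the records, phases and signs. Let $\mathcal F_k$ be generated by all variables from rounds before $k$, and write $\E^k$ for expectation given $\mathcal F_k$. Define $\zeta_k$ and $\Xi_k$ by
\[
\zeta_k=\kappa_k^{-2}\sum_{s,l}\kappa_{s,k}(\tilde r_{s,k,l}-\E^k\tilde r_{s,k,l}),\qquad V_k=\E^kV_k+\zeta_k+\Xi_k .
\]
Starting from $g_0=\beta_0$ and $\ell_0=0$, set
\[
g_{k+1}=g_k-\eta\mathcal A(g_k)-\eta\zeta_k,\qquad\ell_{k+1}=(I_d-\eta H)\ell_k-\eta\zeta_k,\qquad w_k=u_k-g_k .
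\]

\medskip
\noindent\textbf{Step 3: $g_k$ is small in every fixed direction.} Fix $\|z\|\leq1$. Given $\mathcal F_k$, the variable $z^\top\zeta_k$ is a Gaussian of variance at most $\kappa_k^{-2}$ plus one independent centred term for each record. Before centring, the term for a record $U_i$ of server $s$ is at most $\lambda_s|z^\top U_i|$ in absolute value, where $\lambda_s=J_s\kappa_{s,k}\theta_s/(M_k\kappa_k^2)$. The last inequality in \eqref{eq-kappa} gives
\[
\lambda_s\leq\kappa_k^{-2}\leq\kappa_k^{-1},\qquad\sum_sn_{s,k}\lambda_s^2c_+/d\leq c_+\kappa_k^{-2}.
\]
By Bernstein's inequality, $\|z^\top\zeta_k\|_{L^{30}}\leq Ca_k$. Since $a_i\leq\varrho^{-(k-i)}a_k$ for $i\leq k\leq K$, it follows that
\[
\|z^\top\ell_k\|_{L^{30}}\leq C\sum_{i<k}\varrho^{2(k-1-i)}a_i\leq C'a_k .
\]

Let $v_k=\|\mathcal A(\ell_k)-H\ell_k\|$ and $\bar a_k=t_kM_k^{-1/2}\geq a_k$. By \eqref{eq-bessel}, $v_k^2\leq Cd\,\E_U(\ell_k^\top U)^6$. Using $\nu\geq\sqrt d$, we obtain
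\[
\|v_k\|_{L^{10}}\leq C'\sqrt d\,a_k^3=C'\bar a_k\,qt_k\sqrt d/\nu\leq C'\bar a_k .
\]
The contraction property gives $\|g_{k+1}-\ell_{k+1}\|\leq\varrho^2\|g_k-\ell_k\|+v_k$. So, with
\[
\Theta_k(z):=|z^\top\ell_k|+|z^\top H\ell_k|+v_k+\sum_{i<k}\varrho^{2(k-1-i)}v_i,
\]
we have $|z^\top g_k|\leq B\varrho^k+\Theta_k(z)$ and $|z^\top\mathcal A(g_k)|\leq L\{B\varrho^k+\Theta_k(z)\}$. Also $\|\Theta_k(z)\|_{L^{10}}\leq C'\bar a_k$, because $\bar a_i\leq\varrho^{-(k-i)}\bar a_k$. Summing over a basis gives
\begin{equation}\label{eq-gK}
\E\|g_K\|^2\leq C'd\,t_K^2 .
\end{equation}
Put $e_k(z)=(\Theta_k(z)-B\varrho^k)_+$ and $\mathcal T_k=\E_Ue_k(U)^2$. Since $t_k=2LB\varrho^k$ and $e_k^2\leq\Theta_k^{10}/(B\varrho^k)^8$,
\begin{gather}
\max\{|f_z(g_k^\top z)|,\,|z^\top\mathcal A(g_k)|\}\leq t_k+Le_k(z),\qquad|f_z(g_k^\top z)-\tilde f_z(g_k^\top z)|\leq2Le_k(z),\label{eq-point}\\
\E\mathcal T_k\leq C't_k^2M_k^{-5}.\label{eq-T}
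\end{gather}

\medskip
\noindent\textbf{Step 4: bias and remainder in round $k$.} Let $\bar m_k$ and $\mathcal E_k$ be the quantities of Lemma~\ref{lem-mech} for $m=m_k$ and $t=t_k$. We have $|m_k(z)-f_z(g_k^\top z)|\leq L|w_k^\top z|$. So \eqref{eq-bessel} and \eqref{eq-point} give $\|\bar m_k-\mathcal A(g_k)\|^2\leq C(d\mathcal T_k+\|w_k\|^2)$, and then
\begin{equation}\label{eq-E}
d\,\mathcal E_k\leq C(d\mathcal T_k+\|w_k\|^2).
\end{equation}
Put $\mathcal D_k^2=d\mathcal T_k+d\,t_k^2M_k^{-14/3}$.

By \eqref{eq-mean}, $\E^kV_k=d\,\E_U[\bar\alpha(U)m_k(U)U]$, where $\bar\alpha$ is the average of the servers' functions $\alpha$ with weights $J_s\kappa_{s,k}^2/\kappa_k^2$. Write $m_k(z)=f_z(g_k^\top z)+\varphi(z)w_k^\top z$ with $0\leq\varphi\leq e^B$. Then
\[
\E^kV_k-\mathcal A(g_k)=H_kw_k+b_k,
\]
where
\[
H_k=d\,\E_U[\bar\alpha(U)\varphi(U)U^{\otimes2}],\qquad b_k=d\,\E_U\big[\{\bar\alpha(U)f_U(g_k^\top U)-\tilde f_U(g_k^\top U)\}U\big].
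\]
The eigenvalues of $H_k$ lie in $[-5L/\tau,L]$, so $\|I_d-\eta H_k\|\leq1+5\eta L/\tau$. By \eqref{eq-point}, the expression in braces is at most $t_k\{1-\bar\alpha(U)\}+4Le_k(U)$ in absolute value. Now use \eqref{eq-bessel}, the bound $(1-\bar\alpha)^2\leq2(1-\bar\alpha)$, Lemma~\ref{lem-mech}(a), \eqref{eq-kappa} and \eqref{eq-E}. They give
\begin{equation}\label{eq-bias}
\|b_k\|^2\leq Cd\,(t_k^2M_k^{-5}+q^2\mathcal E_k+\mathcal T_k)\leq C(q^2\|w_k\|^2+\mathcal D_k^2).
\end{equation}

Next let $W_s=\E^k\|r_{s,k,1}-\tilde r_{s,k,1}\|^2$. We claim that $J_sW_s\leq Cd(M_k^{-3}+\kappa_k^2\mathcal E_k)$. For $J_s=1$ this is the first bound in Lemma~\ref{lem-mech}(b). If $J_s\geq2$, then $J_s\leq2\bar\epsilon_s\leq2d/n_s$. In this case $\kappa_{s,k}\leq1$ and $J_sn_{s,k}\theta_s\leq2d$, so the second bound proves the claim, as $\kappa_k\geq1$. The servers are independent given $\mathcal F_k$, and therefore
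\begin{equation}\label{eq-Xi}
\E^k\|\Xi_k\|^2\leq\kappa_k^{-4}\sum_s\kappa_{s,k}^2J_s^2W_s\leq Cd\,(a_k^2M_k^{-3}+\mathcal E_k)\leq C(\|w_k\|^2+\mathcal D_k^2).
\end{equation}

\medskip
\noindent\textbf{Step 5: conclusion.} We have $w_0=0$ and $w_{k+1}=(I_d-\eta H_k)w_k-\eta b_k-\eta\Xi_k$, with $\E^k\Xi_k=0$. By \eqref{eq-bias}, \eqref{eq-Xi} and the inequality $2\eta\|w_k\|\mathcal D_k\leq\eta^2\|w_k\|^2+\mathcal D_k^2$,
\[
\E^k\|w_{k+1}\|^2\leq\{1+C\eta(\tau^{-1}+q+\eta)\}\|w_k\|^2+C\mathcal D_k^2 .
\]
This $C$ does not depend on the tuning constants. Fix $\tau$, $q$ and $\eta$ so that $C(\tau^{-1}+q+\eta)\leq\mu/8$. The factor in braces is then at most $1+\eta\mu/8\leq\varrho^{-1/4}$. By \eqref{eq-sched} and \eqref{eq-T},
\[
\E\mathcal D_k^2\leq C'd\,t_K^2\varrho^{-2j+7j/3}=C'd\,t_K^2\varrho^{j/3}.
\]
Hence $\E\|w_K\|^2\leq C'd\,t_K^2\sum_{j\geq1}\varrho^{j/3-j/4}\leq C'd\,t_K^2$. Together with \eqref{eq-gK} and \eqref{eq-sched}, this gives $\E\|u_K\|^2\leq C'd/\nu^2=C'd^2/N$. \qed

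\section{Proof of the upper bound}\label{app-upper}

Here constants depend only on those in Assumption~\ref{ass}, and $C_Z=1$. Conditioning on $Z$ and $T^{\mathrm c}$ shows that, for bounded measurable $h$,
\begin{equation}\label{eq-comp}
\E[\Delta\,h(T,Z(T))]=\int_0^1\E\big[Y(t)e^{\beta_0^\top Z(t)}h(t,Z(t))\big]\lambda_0(t)\dint t .
\end{equation}
For two independent records, omitting the argument $t$,
\[
\E\big[YY'e^{\beta_0^\top(Z+Z')}(Z-Z')^{\otimes2}\big]=2s^{(0)}(t,\beta_0)\,\E\big[Ye^{\beta_0^\top Z}(Z-\bar z)^{\otimes2}\big],
\]
and $C_pe^{-B}\leq s^{(0)}(t,\beta_0)\leq e^B$. So, for any random weight $w(t)$ lying between two positive constants,
\begin{equation}\label{eq-curv}
\text{all eigenvalues of }\int_0^1\E\big[w\,YY'(Z-Z')^{\otimes2}\big]\lambda_0\dint t\ \text{ are of order }1/d .
\end{equation}

\subsection{Proof of Lemma~\ref{lem-pair}}

Let $U(t)=\{Z(t)-Z'(t)\}/2$. Apply \eqref{eq-comp} to each record, conditionally on the other. For bounded $h$ with $h(0)=0$ this gives
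\[
\E[h(U)\one\{y=\pm1\}]=\int_0^1\E\big[YY'e^{\beta_0^\top(Z+Z')/2}\,e^{\pm\beta_0^\top U(t)}h(U(t))\big]\lambda_0\dint t .
\]
Thus the conditional odds of $y=1$ are $e^{2\beta_0^\top U}$ on $\{U\neq0\}$. On $\{U=0\}$ the sign $y$ is fair, by symmetry. Taking $h(U)=U^{\otimes2}$, summing over both signs and using \eqref{eq-curv} gives the eigenvalue bounds. \qed

\subsection{Proof of Proposition~\ref{prop-single}}

\noindent\textbf{Step 1: private release of a vector.} For $\epsilon\leq1$ and $x$ in the unit ball of $\R^p$, the $\ell_2$ sampling scheme of \citet{duchi2018} gives an $(\epsilon,0)$-DP release with mean $x$ and norm at most $C\sqrt p/\epsilon$. If $\bar\epsilon_s\leq1$, server $s$ runs it with budget $\sqrt{\bar\epsilon_s}$. Otherwise it averages $\lfloor\bar\epsilon_s\rfloor$ independent runs with budget one. Both choices are $(\epsilon_s,0)$-DP. Expanding the fourth power shows that independent centred vectors satisfy
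\begin{equation}\label{eq-fourth}
\E\Big\|\sum_iX_i\Big\|^4\leq3\Big(\sum_i\|X_i\|_{L^4}^2\Big)^2 .
\end{equation}
Since $N_s=\bar\epsilon_s/d\leq1$, server $s$ can therefore release any vector $x$ of bounded norm and dimension at most $d+1$ as $\tilde x$, with $\E[\tilde x\mid x]=x$ and $\E[\|\tilde x\|^4\mid x]\leq C/N_s^2$.

\medskip
\noindent\textbf{Step 2: estimating $\Psi$.} Fix $\|\beta\|\leq B$ and two disjoint groups of servers, each of mass at least $m\geq1$. We construct $\widehat\Psi$ with
\begin{equation}\label{eq-Psihat}
\E\|\widehat\Psi-\Psi(\beta)\|^2\leq C/m .
\end{equation}
Let $A(t)=Y(t)e^{\beta^\top Z(t)}(1,Z(t))\in\R\times\R^d$ and $a=\E A$. The path $A$ is a function of the record, and its supremum norm and total variation are at most a constant $C_A$. Let $f_i(t)=\lambda_0(t)s^{(i)}(t,\beta_0)$ for $i=0,1$; these functions are bounded. For a function $g=(g_0,g_1)$ with values in $\R\times\R^d$, put
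\[
\mathcal L(g)=\int_0^1(g_0f_1-g_1f_0)\dint t .
\]
Then $\Psi(\beta)=\mathcal L(a)$ and $\|\mathcal L(g)\|\leq C\int_0^1\|g(t)\|\dint t$.

Let $h_{0,1}\equiv1$. For $l\geq1$, let $h_{l,i}$, $i\leq2^{l-1}$, be the Haar functions that take the values $\pm1$ on the two halves of the dyadic intervals of length $2^{1-l}$. Let $c_{l,i}=\int Ah_{l,i}/\int h_{l,i}^2$. The bounds on $A$ give $\sum_i\|c_{l,i}\|\leq C_A$ for every $l$. Take $J=\lceil\log_2(2m)\rceil$, and let $a_J$ be obtained by averaging $a$ over the dyadic intervals of length $2^{-J}$. Then
\[
a_J=\sum_{l\leq J}\sum_i(\E c_{l,i})h_{l,i},\qquad\sup_t\|a_J(t)\|\leq C_A,\qquad\|\mathcal L(a-a_J)\|\leq C2^{-J}\leq C/m .
\]

Each server $s$ in the first group draws a level $l\in\{0,\ldots,J\}$ with probability $p_l\propto(l+1)^{-2}$, and independent fair signs $\varsigma_i$. It publishes these, together with a release $\tilde x$ of $\sum_i\varsigma_ic_{l,i}$. Put $h=\sum_i\varsigma_ih_{l,i}$ and $\hat a_s(t)=\tilde x\,h(t)/p_l$. Averaging over the signs shows that $\E\hat a_s=a_J$. Since $|h|\leq1$, we have $\|\hat a_s(t)\|_{L^4}^2\leq C(J+1)^4/N_s$. Given $l$, and for $f\in\{f_0,f_1\}$,
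\[
\E\Big\|\int hf\Big\|^2=\sum_i\Big\|\int h_{l,i}f\Big\|^2\leq C2^{-l}.
\]
Hence $\E\|\mathcal L(\hat a_s)\|^2\leq CN_s^{-1}\sum_l2^{-l}/p_l\leq C/N_s$. Let $\hat a$ be the average of the $\hat a_s$ with weights proportional to $N_s$. By independence and \eqref{eq-fourth},
\[
\E\|\mathcal L(\hat a-a_J)\|^2\leq\frac Cm,\qquad\sup_t\E\|\hat a(t)-a_J(t)\|^4\leq\frac{C(J+1)^8}{m^2}\leq\frac Cm .
\]
Set $\bar a(t)=\Pi_{C_A+1}\hat a(t)$. Pointwise, $\|\bar a-\hat a\|\leq(\|\hat a-a_J\|-1)_+\leq\|\hat a-a_J\|^2$. Combining the last bounds gives $\E\|\mathcal L(\bar a)-\Psi(\beta)\|^2\leq C/m$.

Each server in the second group releases the bounded vector $\Delta\{\bar a_0(T)Z(T)-\bar a_1(T)\}$. By \eqref{eq-comp}, its mean given $\bar a$ is $\mathcal L(\bar a)$. Let $\widehat\Psi$ be the average of these releases with weights proportional to $N_s$. Its conditional variance has trace at most $C/m$, which proves \eqref{eq-Psihat}.

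\medskip
\noindent\textbf{Step 3: iteration.} Let $u=\beta_0-\beta$. Writing \eqref{eq-Psi} in terms of two independent records and symmetrising gives
\[
\Psi(\beta)=\frac12\int_0^1\E\big[YY'e^{\beta_0^\top(Z+Z')}\big(e^{-u^\top Z'}-e^{-u^\top Z}\big)(Z-Z')\big]\lambda_0\dint t .
\]
By the mean value theorem and \eqref{eq-curv}, $d\,\Psi(\beta)=H_\beta u$ for a symmetric matrix $H_\beta$ whose eigenvalues lie between two positive constants, uniformly over $\|\beta\|\leq B$. So there are constants $\eta>0$ and $c\in(0,1)$ with $\|u-\eta d\,\Psi(\beta)\|\leq(1-c)\|u\|$.

Take $K=\lceil c^{-1}\log N\rceil$ and $\beta^{(0)}=0$. For $k=0,\ldots,K-1$, use two fresh groups, each of mass at least $N/\{8(K-k)^2\}$, to compute $\widehat\Psi$ at $\beta^{(k)}$. Then set $\beta^{(k+1)}=\Pi_B(\beta^{(k)}+\eta d\,\widehat\Psi)$. For large $C_0$ these groups exist and have mass at least one. Every server speaks at most once, and \eqref{eq-Psihat} gives
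\[
\|\beta^{(K)}-\beta_0\|_{L^2}\leq(1-c)^KB+C\sum_{j=1}^K(1-c)^{j-1}\frac{dj}{\sqrt N}\leq\frac{Cd}{\sqrt N}.\qquad\qed
\]

\subsection{Proof of Theorem~\ref{thm-main}(i)}

Let $C_0$ be the larger of the thresholds in Propositions~\ref{prop-logistic} and \ref{prop-single}. If $N<18C_0d^2$, output zero. Otherwise, either the servers with $n_s=1$ or those with $n_s\geq2$ contribute at least $N/2$ to \eqref{eq-N}. In the first case apply Proposition~\ref{prop-single} to those servers.

In the second case, server $s$ forms $\lfloor n_s/2\rfloor\geq n_s/3$ disjoint pairs, which reduces $N_s$ by a factor of at most nine. Changing one record changes only one pair. Lemma~\ref{lem-pair} and Proposition~\ref{prop-logistic} complete the proof. \qed

\section{Proof of the lower bound}\label{app-lower}

We prove Theorem~\ref{thm-main}(ii), again rescaling so that $C_Z=1$.

\medskip
\noindent\textbf{Step 1: a submodel.} By \eqref{eq-nondeg} there is $a\in(0,1]$ with $\rho_-<a^2(1-e^{-\lambda_*})<\rho_+$. Let $Z$ be constant in time and uniform on $\{\pm a/\sqrt d\}^d$. Let $\lambda_0\equiv\lambda_*$, with no censoring before time one. For $\beta_0=\beta$ and any vector $v$,
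\[
v^\top\mathcal Iv=\lambda_*\int_0^1\min_{x\in\R}\E\Big[\exp\big(\beta^\top Z-t\lambda_*e^{\beta^\top Z}\big)(v^\top Z-x)^2\Big]\dint t .
\]
At $\beta=0$ this equals $a^2(1-e^{-\lambda_*})\|v\|^2/d$. For $\|\beta\|\leq b$ the weight changes by a factor $1+O(b)$, uniformly in $d$. Also $\PP(T=1)\geq e^{-2\lambda_*}\geq C_p$ if $b\leq\log2$. Hence, for a small constant $b>0$, all these distributions with $\|\beta\|\leq b$ belong to $\mathcal P$.

The score of one record is $\dot\ell=Z(\Delta-T\lambda_*e^{\beta^\top Z})$. It has mean zero and is a bounded multiple of $Z$. Let $\dot\ell_{s,i}$ be the score of record $i$ of server $s$, and put $A_s=\E_\beta[\sum_i\dot\ell_{s,i}\mid R]$ and $I_s=\E_\beta\|A_s\|^2$.

\medskip
\noindent\textbf{Step 2: the information splits over servers.} Fix $\beta$. By induction on $l$, the pairs consisting of a server's data and seed are independent given $(R_0,\ldots,R_l)$, and the message $R_l$ changes only the conditional law of the pair of server $s(l)$. So the martingale $\E_\beta[\sum_i\dot\ell_{s,i}\mid R_0,\ldots,R_l]$ starts at zero and moves only when $s(l)=s$. These martingales are therefore orthogonal for different servers, and
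\begin{equation}\label{eq-orth}
\E_\beta\Big\|\sum_sA_s\Big\|^2=\sum_sI_s .
\end{equation}

\medskip
\noindent\textbf{Step 3: the information from one server.} Fix $s$ and drop it from the notation. Jensen's inequality gives $I\leq Cn$. We show that also
\begin{equation}\label{eq-info}
I\leq C\left\{\frac{n^2(\epsilon\wedge\epsilon^2)}{d}+n\delta+\frac{n^2\delta}{d}\right\}.
\end{equation}
Let $D$ denote all the data and let $\mathsf P$ be the law of $(D,R)$. Let $\mathsf Q_i$ be the law of $(D,R)$ when the protocol is run after replacing record $i$ by an independent copy. Under $\mathsf Q_i$, the transcript has its original law and is independent of record $i$. Let $p$ and $q_i$ be densities of $\mathsf P$ and $\mathsf Q_i$ with respect to a common measure. Decompose
\[
\mathsf P=\widetilde{\mathsf P}_i+g_i\mathsf P,\qquad\widetilde{\mathsf P}_i\text{ with density }\min\{p,e^\epsilon q_i\},\qquad g_i=(1-e^\epsilon q_i/p)_+\in[0,1].
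\]
Privacy, applied for each fixed $D$, gives $\E[g_i\mid D]\leq\delta$ and $\int(q_i-e^\epsilon p)_+\leq\delta$. By the tower property,
\begin{equation}\label{eq-attack}
I=\sum_{i=1}^n\E[A^\top\dot\ell_i]=\sum_{i=1}^n\int A^\top\dot\ell_i\dint\widetilde{\mathsf P}_i+\E\Big[A^\top\sum_{i=1}^ng_i\dot\ell_i\Big].
\end{equation}

An $n\times d$ matrix of independent signs has expected squared operator norm at most $C(n+d)$ \citep[Theorem 4.4.5]{vershynin2018}. Consequently,
\[
\E\Big\|\sum_ig_i\dot\ell_i\Big\|^2\leq C\,\E\Big[\Big\|\sum_iZ_i^{\otimes2}\Big\|\sum_ig_i^2\Big]\leq Cn\delta(1+n/d),
\]
and the last term in \eqref{eq-attack} is at most $C\{In\delta(1+n/d)\}^{1/2}$.

Suppose that $\epsilon\leq1$, and let $\Lambda\leq e^\epsilon$ be the density of $\widetilde{\mathsf P}_i$ with respect to $\mathsf Q_i$. We have $|\Lambda-1|\leq2\epsilon+(e^{-\epsilon}-\Lambda)_+$, so $\int(\Lambda-1)^2\dint\mathsf Q_i\leq8\epsilon^2+2\delta$. Under $\mathsf Q_i$, the variable $A^\top\dot\ell_i$ has mean zero and second moment at most $CI/d$. Hence
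\[
\int A^\top\dot\ell_i\dint\widetilde{\mathsf P}_i=\int A^\top\dot\ell_i\,(\Lambda-1)\dint\mathsf Q_i\leq C\{I(\epsilon^2+\delta)/d\}^{1/2}.
\]

Suppose instead that $\epsilon>1$, and let $X=A^\top Z_i/\|A\|$, with $X=0$ if $A=0$. Hoeffding's inequality under $\mathsf Q_i$ gives $\widetilde{\mathsf P}_i(X^2>x)\leq\min\{1,2e^{\epsilon-dx/2}\}$, so $\int X^2\dint\widetilde{\mathsf P}_i\leq C\epsilon/d$. Since $\widetilde{\mathsf P}_i\leq\mathsf P$, the Cauchy--Schwarz inequality gives $\int A^\top\dot\ell_i\dint\widetilde{\mathsf P}_i\leq C(I\epsilon/d)^{1/2}$.

Substituting these bounds into \eqref{eq-attack} proves \eqref{eq-info}. Under \eqref{eq-delta} we conclude that $I_s\leq CN_s$.

\medskip
\noindent\textbf{Step 4: the van Trees inequality.} We include the short argument \citep{gill1995}. Give the coordinates of $\beta$ independent priors with density proportional to $\cos^2\{\pi\sqrt d\,x/(2b)\}$ on $|x|\leq b/\sqrt d$. The joint prior density $\varpi$ is supported in the ball of radius $b$, and $\E\|\nabla\log\varpi(\beta)\|^2=\pi^2d^2/b^2$. After a projection we may assume that $\|\widehat\beta\|\leq b$. The law of $R$ given $D$ does not depend on $\beta$, so integration by parts in $\beta$ yields
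\[
d=\E\Big[(\widehat\beta-\beta)^\top\Big\{\sum_{s,i}\dot\ell_{s,i}+\nabla\log\varpi(\beta)\Big\}\Big]=\E\Big[(\widehat\beta-\beta)^\top\Big\{\sum_sA_s+\nabla\log\varpi(\beta)\Big\}\Big].
\]
Each $A_s$ has mean zero given $\beta$. The Cauchy--Schwarz inequality, \eqref{eq-orth} and Step 3 give
\[
\sup_{P\in\mathcal P}\E\|\widehat\beta-\beta_0\|^2\geq\frac{d^2}{CN+\pi^2d^2/b^2}\geq c\left(1\wedge\frac{d^2}{N}\right).\qquad\qed
\]

\end{document}
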